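\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{dfe}{Definition}[section]
\newtheorem{lem}[dfe]{Lemma}
\newtheorem{thm}[dfe]{Theorem}
\newtheorem{prop}[dfe]{Proposition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inj}{inj}

\title{Multivariate $P$- and $Q$-polynomial structures for the Grassmann schemes over arbitrary finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

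\begin{document}
\maketitle

\begin{abstract}
The theory of higher rank $P$- and $Q$-polynomial association schemes has a good definition but few sources of examples. We show that every finite ring is such a source. For finite injective modules $I$ and $J$ over a finite ring, the submodules of $I\oplus J$ isomorphic to $I$ form a symmetric association scheme. We prove, with no restriction on the ring or on the modules, that this scheme is multivariate $P$-polynomial and multivariate $Q$-polynomial on one and the same domain. The variables correspond to indecomposable modules. The Grassmann schemes, the bilinear forms schemes and the schemes obtained from attenuated spaces come from a field and from the quiver with one arrow. We also prove that the number of variables needed stays bounded as the modules grow if and only if the ring has finite representation type, and we determine it exactly. Thus each Dynkin quiver gives a family of unbounded class whose rank is the number of positive roots. Finally, we give a closed formula for the spherical functions and show that they are bispectral for every ring of finite representation type.
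\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The $P$- and $Q$-polynomial association schemes are the finite counterparts of the compact symmetric spaces of rank one. By Leonard's theorem \cite{Leonard1982}, their spherical functions are Askey--Wilson polynomials or limits of these; see \cite{BI1984,BCN1989}. A workable notion of higher rank was found only recently. Bernard et al.\ \cite{bi} treated two variables, and Bannai, Kurihara, Zhao and Zhu \cite{BKZZ} treated any number of variables and any monomial order.

Since then, much of the work in the subject has gone into finding examples. Besides direct products and extensions of association schemes \cite{BKZZ}, the nonbinary Johnson schemes \cite{biQ,BKZZ2} and the schemes obtained from attenuated spaces \cite{BKZZ2} are known to have both polynomial structures. More recently, Kurihara \cite{Kurihara2026} settled the generalized Johnson schemes, and Zhu \cite{Zhu2026} found trivariate structures on the interior shells of the Grassmann scheme. These families were treated one at a time. For instance, the proof for attenuated spaces in \cite{BKZZ2} evaluates the Krein numbers by means of identities for $q$-Hahn polynomials. It is natural to ask what the variables mean, why the two structures have the same domain, and what other families exist in a given rank.

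In this paper we give a general construction for which these questions are answered by the representation theory of finite rings. Let $\Lambda$ be any finite ring, not necessarily commutative. Let $I$ and $J$ be finite injective $\Lambda$-modules with $\Hom(I,J)\ne0$, and put
\[
N=I\oplus J,\qquad X=\{U\le N\mid U\cong I\}.
\]
We partition the pairs $(U,U')\in X\times X$ according to the isomorphism class of $U\cap U'$. The resulting structure is denoted by $\fX(I,J)$ and is called a \emph{Grassmann scheme over $\Lambda$}. It includes the Grassmannian of free direct summands over any finite ring (Remark~\ref{rem:summands}).

We write $Y\mid Z$ if $Y$ is isomorphic to a direct summand of $Z$. Let $\cM$ be the set of isomorphism classes of modules $M$ such that
\begin{equation}\label{eq:M}
\soc M\mid \soc I\qquad\text{and}\qquad \tp M\mid\soc J,
\end{equation}
where $\tp M$ is the largest semisimple quotient of $M$. This set is finite, since its members embed in $I$. Let $M_1,\dots,M_\ell$ be its indecomposable members, and put
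\[
M(\alpha)=M_1^{\alpha_1}\oplus\dots\oplus M_\ell^{\alpha_\ell},\qquad
\cD=\{\alpha\in\N^\ell\mid M(\alpha)\in\cM\}.
\]
Thus $\cD$ is the set of lattice points of a polytope defined by at most two inequalities for each simple module, together with $\alpha_i\ge0$. Our main results are as follows.

\begin{thm}\label{thm:main1}
For every finite ring $\Lambda$ and all $I,J$ as above, $\fX(I,J)$ is a symmetric association scheme. It is both $\ell$-variate $P$-polynomial and $\ell$-variate $Q$-polynomial on the domain $\cD$, with respect to suitable weight orders.
\end{thm}

Every commutative scheme of class $d$ is trivially $d$-variate $P$- and $Q$-polynomial \cite{BKZZ}, so it matters how many variables are really needed. Let $\ell(\Lambda)\le\infty$ be the number of isomorphism classes of finite indecomposable $\Lambda$-modules. The ring has \emph{finite representation type} if $\ell(\Lambda)<\infty$. Let $C$ be the direct sum of one copy of each indecomposable injective module.

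\begin{thm}\label{thm:main2}
Let $r_n$ be the least $r$ such that $\fX(C^n,C^n)$ is $r$-variate $P$-polynomial on some domain with respect to some monomial order. If $\Lambda$ has finite representation type, then $r_n=\ell(\Lambda)$ for all sufficiently large $n$. Otherwise $r_n\to\infty$.
\end{thm}

Consequently, every ring of finite representation type gives a family of $P$- and $Q$-polynomial schemes of unbounded class and of rank exactly $\ell(\Lambda)$. Every rank occurs, since $\ell(\Z/p^k\Z)=k$. For the path algebra of a connected quiver without oriented cycles, Gabriel's theorem \cite{Gabriel,BGP} shows that the rank is bounded exactly for the Dynkin types $A$, $D$ and $E$, and that it then equals the number of positive roots.

The third theorem describes the eigenmatrices. We write $\hom(Y,Z)$ for the number of homomorphisms $Y\to Z$, and $\inj(Y,Z)$ for the number of injective ones. For $M\in\cM$, let $\mu$ be the M\"obius function of the lattice of submodules of $M$. For $K\le M$ put
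\begin{equation}\label{eq:g}
g_M(K)=\frac{\sum_{L\le K}\mu(L,M)\hom(L,J)}{\inj(K,I)\hom(M/K,I)}.
\end{equation}

\begin{thm}\label{thm:main3}
\begin{enumerate}[label=$(\roman*)$]
\item The spherical functions of $\fX(I,J)$ are
\[
\omega_M(U,U')=\frac1{g_M(M)}\sum_{K\le L\le M}\mu(K,L)\,g_M(K)\,\frac{\inj(L,U\cap U')}{\inj(L,I)}\qquad(M\in\cM),
\]
where the sum is over both $K$ and $L$.
\item If $\Lambda$ has finite representation type, then there is a constant $c(\Lambda)$, independent of $I$ and $J$, with the following property. For the structures of Theorem~\ref{thm:main1}, if $p^\beta_{\epsilon_i,\alpha}\ne0$ or $q^\beta_{\epsilon_i,\alpha}\ne0$, then $|\alpha_j-\beta_j|\le c(\Lambda)$ for all $j$.
\end{enumerate}
\end{thm}

Part (ii) says that the spherical functions satisfy recurrence relations and difference equations whose length is bounded independently of the class. In this sense each ring of finite representation type carries a bispectral multivariate generalization of the $q$-Hahn polynomials.

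We now indicate what is taken from earlier work. Filtering functions on $X$ by incidence with subobjects, and building eigenfunctions from harmonic functions, are classical methods for the Grassmann scheme; see Delsarte \cite{Delsarte1976} and Dunkl \cite{Dunkl}. For the finite quotients of a discrete valuation ring, the multiplicity-free decomposition and its triangular structure go back to Hill \cite{Hill} and to Bader and Onn \cite{BO1,BO2}. Onn \cite{Onn} related the spherical functions in that case to multivariable little $q$-Jacobi polynomials. The schemes obtained from attenuated spaces were constructed in \cite{WGL2010}, and their eigenmatrices were found in \cite{Kurihara2013}. Theorem~\ref{thm:main1} contains the results of \cite{BKZZ,BKZZ2} that these schemes are bivariate $P$- and $Q$-polynomial. To our knowledge, the treatment of arbitrary rings and the connection with representation type are new. We do not classify all higher rank $P$- and $Q$-polynomial schemes, and the lower bound in Theorem~\ref{thm:main2} is proved only for $P$-polynomial structures.

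The paper is arranged as follows. Section~\ref{sec:2} recalls the definitions of \cite{BKZZ}. Section~\ref{sec:schemes} constructs the schemes and their domains. Theorems~\ref{thm:main1}, \ref{thm:main2} and \ref{thm:main3} are proved in Sections~\ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}, respectively. Section~\ref{sec:examples} gives examples and compares them with $A_M$-Leonard pairs.

\section{Multivariate $P$-polynomial and/or $Q$-polynomial association schemes}
\label{sec:2}

\subsection{Association schemes}

Our general reference is \cite{BI1984}. Let a finite group $G$ act transitively on a set $X$, and suppose that every orbit $R_i$ of $G$ on $X\times X$ is symmetric. Then the $R_i$ form a symmetric association scheme. Let $A_i$ be its adjacency matrices and $E_j$ its primitive idempotents. The intersection numbers and the Krein numbers are defined by
\[
A_iA_j=\sum_kp^k_{ij}A_k,\qquad (|X|E_i)\circ(|X|E_j)=\sum_kq^k_{ij}|X|E_k,
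\]
where $\circ$ is the Hadamard product. Give $\C^X$ the standard inner product and put $V_j=E_j\C^X$. For subspaces $V,V'\subset\C^X$, let $VV'$ be the span of the pointwise products of their elements. We use the following standard facts.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The $V_j$ are pairwise nonisomorphic irreducible $G$-modules, and their number equals the number of relations. Every $G$-submodule of $\C^X$ is a sum of some of them.
\item\label{S2} We have $q^k_{ij}\ne0$ if and only if $V_k$ is not orthogonal to $V_iV_j$ (see \cite{CGS}). This condition is symmetric in $i,j,k$.
\item\label{S3} For $x\in X$, the space $V_j$ contains a unique function $\omega_j(x,\cdot)$ that is fixed by the stabilizer of $x$ and has value $1$ at $x$. This is the \emph{spherical function}. For $(x,y)\in R_i$ we have $\omega_j(x,y)=P_i(j)/k_i=Q_j(i)/m_j$, where $P,Q$ are the eigenmatrices, $k_i$ is the valency and $m_j=\dim V_j$.
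\end{enumerate}

\subsection{Multivariate polynomial association schemes}

Let $\N=\{0,1,2,\dots\}$, and let $\epsilon_1,\dots,\epsilon_\ell$ be the unit vectors of $\N^\ell$. A \emph{monomial order} is a well-ordering of $\N^\ell$ that is compatible with addition. Given positive real numbers $w_1,\dots,w_\ell$, we may compare vectors first by $\sum_iw_i\alpha_i$ and then lexicographically. This is a monomial order, which we call the \emph{weight order} with weights $w_i$. When all the weights are equal, it is the graded lexicographic order $\le_{\mathrm{grlex}}$.

A \emph{domain} is a finite subset of $\N^\ell$ that contains every $\epsilon_i$ and is closed under decreasing coordinates.

\begin{dfe}[\cite{BKZZ}]
A commutative association scheme is \emph{$\ell$-variate $P$-polynomial} on a domain $\cD$ with respect to a monomial order $\le$ if its adjacency matrices can be labeled by $\cD$ so that the following hold. Here $\mathbf A^\beta=A_{\epsilon_1}^{\beta_1}\cdots A_{\epsilon_\ell}^{\beta_\ell}$.
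\begin{enumerate}[label=$(\roman*)$]
\item Each $A_\alpha$ is a linear combination of the $\mathbf A^\beta$ with $\beta\in\cD$ and $\beta\le\alpha$, in which $\mathbf A^\alpha$ has a nonzero coefficient.
\item For $\alpha\in\cD$ and each $i$, the matrix $A_{\epsilon_i}\mathbf A^\alpha$ is a linear combination of the $\mathbf A^\beta$ with $\beta\in\cD$ and $\beta\le\alpha+\epsilon_i$.
\end{enumerate}
It is \emph{$\ell$-variate $Q$-polynomial} if the same holds for the matrices $|X|E_j$ under the Hadamard product.
\end{dfe}

\begin{prop}[{\cite{BKZZ}; see also \cite[Section 2]{BKZZ2}}]\label{prop:criterion}
A labeling of the relations by a domain $\cD$ is an $\ell$-variate $P$-polynomial structure with respect to $\le$ if and only if, for all $\alpha,\beta\in\cD$ and all $i$,
\begin{enumerate}[label=$(\roman*)$]
\item $p^\beta_{\epsilon_i,\alpha}\ne0$ implies $\beta\le\alpha+\epsilon_i$, and
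\item $p^{\alpha+\epsilon_i}_{\epsilon_i,\alpha}\ne0$ whenever $\alpha+\epsilon_i\in\cD$.
\end{enumerate}
The same statement holds for $Q$-polynomial structures, with the primitive idempotents and the Krein numbers in place of the relations and the intersection numbers.
\end{prop}

\section{Grassmann schemes over finite rings}
\label{sec:schemes}

\subsection{Modules over finite rings}

Rings have an identity, and modules are finite left modules. We use the Krull--Schmidt theorem, injective hulls and projective covers freely; see \cite{ARS}. We write $T^\wedge$ for the character group of a finite abelian group $T$. The following two facts will be used often.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} \emph{If $Y$ and $Y'$ are isomorphic injective modules, then every isomorphism from a submodule of $Y$ onto a submodule of $Y'$ extends to an isomorphism $Y\to Y'$.} Indeed, it extends to injective hulls of the two submodules. These hulls are direct summands, and their complements are isomorphic by the Krull--Schmidt theorem. Dually, two surjections from a projective module $\Pi$ onto the same module differ by an automorphism of $\Pi$.

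\item\label{M2} \emph{For an injective module $J$, there is a projective module $\Pi$ with $\tp\Pi\cong\soc J$ and an isomorphism}
\[
\Hom(M,J)^\wedge\cong\Hom(\Pi,M)
\]
\emph{that is natural in $M$. Under it, the action of $\Aut J$ corresponds to that of $\Aut\Pi$.} Indeed, $J^\wedge$ is a projective right module and $\Hom(M,J)^\wedge\cong J^\wedge\otimes_\Lambda M$, so we take $\Pi=\Hom_\Lambda(J^\wedge,\Lambda)$. The functor $J\mapsto\Pi$ is the inverse Nakayama equivalence. Taking $M$ simple gives $\tp\Pi\cong\soc J$.
\end{enumerate}

With this $\Pi$, condition \eqref{eq:M} says that $M$ is both a submodule of $I$ and a quotient of $\Pi$, up to isomorphism.

We also regard morphisms $\varphi\colon Y\to Z$ between injective modules as objects in their own right. Two of them are \emph{isomorphic} if $\varphi'=a\varphi b$ for some isomorphisms $a$ and $b$. Morphisms are modules over the ring of triangular $2\times2$ matrices over $\Lambda$, so each one is a direct sum of indecomposable morphisms, uniquely up to isomorphism. The indecomposable morphisms that are zero maps have the form $Y\to0$ or $0\to Z$. The \emph{reduced part} $\varphi^\flat$ of $\varphi$ is the sum of its other indecomposable summands, and $\varphi$ is \emph{reduced} if $\varphi\cong\varphi^\flat$.

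By the Krull--Schmidt theorem, two morphisms $I\to J$ are isomorphic if and only if their reduced parts are. A reduced morphism $Y\to Z$ is the reduced part of a morphism $I\to J$ if and only if $Y\mid I$ and $Z\mid J$.

\subsection{The association scheme}

Put $G=\Aut N$. Since $N$ is injective, \ref{M1} shows that $G$ is transitive on $X$. In particular $N/U\cong J$ for every $U\in X$. For $U,U'\in X$ let
\[
\varphi_{UU'}\colon U'\longrightarrow N/U
\]
be the natural map. Its kernel is $U\cap U'$, and it is isomorphic to a morphism $I\to J$. For $\theta\in\Hom(I,J)$, let $\Gamma(\theta)=\{(x,\theta x)\mid x\in I\}\in X$ be the graph of $\theta$. The map $(x,y)\mapsto y-\theta x$ identifies $N/\Gamma(\theta)$ with $J$, and hence
\begin{equation}\label{eq:graph}
\varphi_{\Gamma(\theta)\Gamma(\theta')}\cong\theta'-\theta.
\end{equation}

\begin{prop}\label{prop:orbits}
For pairs $(U_1,U_1')$ and $(U_2,U_2')$ in $X\times X$, the following are equivalent:
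\begin{enumerate}[label=$(\roman*)$]
\item the two pairs lie in the same $G$-orbit;
\item $\varphi_{U_1U_1'}\cong\varphi_{U_2U_2'}$;
\item $U_1\cap U_1'\cong U_2\cap U_2'$.
\end{enumerate}
Hence $\fX(I,J)$ is a symmetric association scheme. Its relations correspond to the isomorphism classes of morphisms $I\to J$, and their number is $|\cM|$.
\end{prop}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Assume (iii). By \ref{M1}, a given isomorphism of the intersections extends to isomorphisms $U_1\to U_2$ and $U_1'\to U_2'$. These agree on $U_1\cap U_1'$, so they combine to an isomorphism $U_1+U_1'\to U_2+U_2'$. By \ref{M1} again, this extends to an element of $G$, which proves (i). Condition (iii) shows that every orbit is symmetric. By \eqref{eq:graph}, every morphism $I\to J$ occurs.

Thus the number of relations is the number of orbits of $\Aut I\times\Aut J$ on $\Hom(I,J)$. A finite group acting on a finite abelian group has the same number of orbits on the group and on its character group, because the Fourier transform identifies the two spaces of invariant functions. By \ref{M2}, we may therefore count the orbits of $\Aut I\times\Aut\Pi$ on $\Hom(\Pi,I)$. By \ref{M1}, such an orbit is determined by the isomorphism class of the image. The images that occur are exactly the members of $\cM$.
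\end{proof}

The next formula takes the place of the triangle inequality. Let $U,U',U''\in X$. Choose a complement of $U'$ in $N$. Let $e\colon N\to U'$ be the corresponding projection, and let $c\colon N/U'\to N$ be the corresponding section. Every $y\in U''$ satisfies $y=e(y)+c(y+U')$. Reducing modulo $U$, we get
\begin{equation}\label{eq:triangle}
\varphi_{UU''}=\varphi_{UU'}\,b+a\,\varphi_{U'U''}
\end{equation}
for some homomorphisms $b\colon U''\to U'$ and $a\colon N/U'\to N/U$.

\subsection{The domain}

We say that a morphism $Y\to Z$ between injective modules has \emph{type} $(Y,Z)$. A module $M$ has \emph{type} $(Y,Z)$ if $Y$ and $Z$ are injective hulls of $\soc M$ and $\tp M$, respectively. Types are taken up to isomorphism, and they add under direct sums.

\begin{lem}\label{lem:types}
For every type, the number of nonzero indecomposable morphisms of that type equals the number of indecomposable modules of that type, both counted up to isomorphism.
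\end{lem}

\begin{proof}
The counting argument in Proposition~\ref{prop:orbits} is valid for all injective modules $I$ and $J$. It shows that there are equally many reduced morphisms and modules whose type $(Y,Z)$ satisfies $Y\mid I$ and $Z\mid J$. By induction on $|Y||Z|$, there are equally many of each exact type $(Y,Z)$. By the Krull--Schmidt theorem, the number of decomposable objects of a given type is determined by the numbers of indecomposable objects of smaller types, by the same rule in both cases. A second induction completes the proof.
\end{proof}

We can therefore list the nonzero indecomposable morphisms $Y\to Z$ with $Y\mid I$ and $Z\mid J$ as $\psi_1,\dots,\psi_\ell$, where $\psi_i$ has the same type as $M_i$. For $\alpha\in\N^\ell$ put $\psi(\alpha)=\psi_1^{\alpha_1}\oplus\dots\oplus\psi_\ell^{\alpha_\ell}$. Then $\psi(\alpha)$ is the reduced part of a morphism $I\to J$ if and only if $\alpha\in\cD$. So the relations are
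\[
R_\alpha=\{(U,U')\mid\varphi_{UU'}^\flat\cong\psi(\alpha)\}\qquad(\alpha\in\cD).
\]
The set $\cD$ is a domain, because $\cM$ is closed under taking direct summands.

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:proof1}

For a morphism $\varphi\colon Y\to Z$ between injective modules, put
\[
\rho(\varphi)=|\varphi\Hom(C,Y)|,\qquad\lambda(\varphi)=|\Hom(Z,C)\varphi|,\qquad s(\varphi)=\rho(\varphi)\lambda(\varphi).
\]
The function $s$ is multiplicative on direct sums, and $s(\varphi)>1$ if $\varphi\ne0$. We use the weight order with weights $\log s(\psi_i)$ for the relations, and the weight order with weights $\log|M_i|$ for the primitive idempotents. By Proposition~\ref{prop:criterion}, Theorem~\ref{thm:main1} follows from the next statement.

\begin{prop}\label{prop:main}
Let $\alpha,\beta,\gamma\in\cD$.
\begin{enumerate}[label=$(\roman*)$]
\item If $p^\gamma_{\alpha\beta}\ne0$, then $\gamma=\alpha+\beta$ or $s(\psi(\gamma))<s(\psi(\alpha+\beta))$. If $\alpha+\beta\in\cD$, then $p^{\alpha+\beta}_{\alpha\beta}\ne0$.
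\item The primitive idempotents can be labeled by $\cD$ so that the following hold. If $q^\gamma_{\alpha\beta}\ne0$, then $M(\gamma)$ is isomorphic to a subquotient of $M(\alpha+\beta)$. In particular, $\gamma=\alpha+\beta$ or $|M(\gamma)|<|M(\alpha+\beta)|$. If $\alpha+\beta\in\cD$, then $q^{\alpha+\beta}_{\alpha\beta}\ne0$.
\end{enumerate}
\end{prop}

\subsection{Intersection numbers}

\begin{lem}\label{lem:size}
Let $\varphi$ and $\psi$ be reduced morphisms between injective modules, and suppose that $\psi=a\varphi b$ for some homomorphisms $a,b$. Then $s(\psi)\le s(\varphi)$, and equality implies $\psi\cong\varphi$.
\end{lem}

\begin{proof}
We have $\rho(\psi)\le\rho(\varphi b)\le\rho(\varphi)$ and $\lambda(\psi)\le\lambda(a\varphi)\le\lambda(\varphi)$. This proves the inequality.

Suppose that equality holds, and let $\varphi\colon Y\to Z$. Since $\rho(\varphi b)=\rho(\varphi)$, every map $\varphi x$ with $x\colon C\to Y$ has the form $\varphi bx'$. As $Y$ is a summand of a power of $C$, we can write $1_Y=\sum_kx_ky_k$ with $x_k\colon C\to Y$ and $y_k\colon Y\to C$. Hence $\varphi=\varphi bb'$, where $b'=\sum_kx_k'y_k$. In the same way, $\lambda(a\varphi)=\lambda(\varphi)$ gives $\varphi=a'a\varphi$ for some $a'$. Therefore
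\[
\varphi=a'\psi b'=(a'a)\varphi(bb').
\]
Choose $t\ge1$ such that $e=(a'a)^t$ and $f=(bb')^t$ are idempotent. Then $\varphi=e\varphi f$, so the zero map $\ker f\to\ker e$ is a direct summand of $\varphi$. Since $\varphi$ is reduced, $e$ and $f$ are identities. Thus $a'a$ and $bb'$ are bijective. The same argument applied to $\psi=(aa')\psi(b'b)$ shows that $aa'$ and $b'b$ are bijective. So $a$ and $b$ are isomorphisms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(i)]
Suppose that $(U,U')\in R_\alpha$, $(U',U'')\in R_\beta$ and $(U,U'')\in R_\gamma$. By \eqref{eq:triangle}, $\varphi_{UU''}$ factors through $\varphi_{UU'}\oplus\varphi_{U'U''}$. A morphism and its reduced part factor through each other. Hence $\psi(\gamma)=a\,\psi(\alpha+\beta)\,b$ for some $a$ and $b$, and Lemma~\ref{lem:size} gives the first assertion.

If $\alpha+\beta\in\cD$, then some $\theta\colon I\to J$ is the direct sum of $\psi(\alpha)$, $\psi(\beta)$ and a zero map. Replace the block $\psi(\beta)$ by zero, and call the result $\theta_1$. Then $\theta_1^\flat\cong\psi(\alpha)$ and $(\theta-\theta_1)^\flat\cong\psi(\beta)$. By \eqref{eq:graph}, the triple $\Gamma(0),\Gamma(\theta_1),\Gamma(\theta)$ shows that $p^{\alpha+\beta}_{\alpha\beta}\ne0$.
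\end{proof}

\subsection{Primitive idempotents}

For a submodule $L\le N$, let $e_L\in\C^X$ be the characteristic function of $\{U\in X\mid L\le U\}$. Clearly
\begin{equation}\label{eq:product}
e_Le_{L'}=e_{L+L'}.
\end{equation}
For a module $M$, let $W_M$ be the span of the $e_L$ with $L\cong M$. It is a $G$-submodule of $\C^X$.

Fix $U\in X$ and $M\in\cM$. We shall construct an explicit function in $W_M$. For $K\le M$, denote the numerator and the denominator of \eqref{eq:g} by
\[
h(K)=\sum_{L\le K}\mu(L,M)\hom(L,J),\qquad n_M(K)=\inj(K,I)\hom(M/K,I).
\]
Since $I$ is injective, $n_M(K)$ is the number of homomorphisms $M\to I$ that are injective on $K$. It is positive because $M$ embeds in $I$.

\begin{lem}\label{lem:h}
We have $h(M)>0$. If $B$ is a proper submodule of $M$ and $\eta_0\in\Hom(B,J)$, then
\[
\sum_{\eta\in\Hom(M,J),\ \eta|_B=\eta_0}h(\ker\eta)=0.
\]
\end{lem}

\begin{proof}
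Identify the characters of $\Hom(M,J)$ with the homomorphisms $\Pi\to M$ by \ref{M2}. For $L\le M$, the restriction $\Hom(M,J)\to\Hom(L,J)$ is surjective. By naturality, a character factors through this restriction if and only if the corresponding homomorphism has image in $L$. The sum of all these characters at $\eta$ is $\hom(L,J)$ if $L\le\ker\eta$, and it is $0$ otherwise. M\"obius inversion gives
\[
h(\ker\eta)=\sum_\chi\chi(\eta),
\]
where $\chi$ runs over the characters that correspond to surjections $\Pi\to M$.

Taking $\eta=0$ shows that $h(M)$ is the number of these surjections. It is positive because $M\in\cM$. No such $\chi$ factors through restriction to $B$, so each is nontrivial on the subgroup $\{\eta\mid\eta|_B=0\}$. Its sum over any coset of this subgroup is therefore zero.
\end{proof}

\begin{lem}\label{lem:harmonic}
If $B$ is a proper submodule of $M$ and $\iota_0\colon B\to N$ is injective, then
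\[
\sum_\iota g_M(\iota^{-1}U)=0,
\]
where $\iota$ runs over the injective homomorphisms $M\to N$ that extend $\iota_0$.
\end{lem}

\begin{proof}
By transitivity we may assume that $U=I\oplus0$. Write $\iota=(\sigma,\eta)$ and $\iota_0=(\sigma_0,\eta_0)$ with respect to $N=I\oplus J$. Then $\iota^{-1}U=\ker\eta$, and $\iota$ is injective if and only if $\sigma$ is injective on $\ker\eta$. Put $K_0=\ker\eta_0$. Fix an extension $\eta$ of $\eta_0$ and put $K=\ker\eta$, so that $K\cap B=K_0$.

Consider the restriction map
\[
\{\sigma\colon M\to I\text{ injective on }K\}\longrightarrow\{\sigma'\colon B\to I\text{ injective on }K_0\}.
\]
The group of transformations $\sigma\mapsto u\sigma+\tau$, with $u\in\Aut I$ and $\tau\in\Hom(M/K,I)$, acts compatibly on both sets. We claim that it is transitive on the second set. By \ref{M1}, a suitable $u$ makes two given maps agree on $K_0$. Their difference is then a homomorphism $B/K_0\to I$, and this extends to $M/K$ because $I$ is injective. This proves the claim.

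It follows that every fiber of the restriction map has $n_M(K)/n_B(K_0)$ elements, where $n_B(K_0)$ is the size of the second set. Since $g_M(K)=h(K)/n_M(K)$, the sum in the lemma equals
\[
\frac1{n_B(K_0)}\sum_{\eta|_B=\eta_0}h(\ker\eta).
\]
This is zero by Lemma~\ref{lem:h}.
\end{proof}

Now define
\begin{equation}\label{eq:f}
f_M=\sum_{\iota\colon M\hookrightarrow N}g_M(\iota^{-1}U)\,e_{\iota M}\ \in W_M,
\end{equation}
where the sum is over all injective homomorphisms. This function is fixed by the stabilizer of $U$. It is nonzero, since
\begin{equation}\label{eq:fU}
f_M(U)=\inj(M,I)\,g_M(M)=h(M)>0.
\end{equation}
Let $V_M\subset W_M$ be the $G$-module generated by $f_M$.

\begin{prop}\label{prop:eigenspaces}
The spaces $V_M$ with $M\in\cM$ are the distinct images of the primitive idempotents of $\fX(I,J)$. For every module $L$, we have
\begin{equation}\label{eq:filtration}
W_L\subset\bigoplus_{M\in\cM,\ M\hookrightarrow L}V_M,
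\end{equation}
where $M\hookrightarrow L$ means that $M$ embeds in $L$.
\end{prop}

\begin{proof}
Let $L\le N$, and suppose that $M$ does not embed in $L$. By \eqref{eq:product},
\[
\langle f_M,e_L\rangle=\sum_\iota g_M(\iota^{-1}U)\,\nu(\iota),\qquad
\nu(\iota)=|\{U'\in X\mid\iota M+L\le U'\}|.
\]
Let $\mathcal P$ be the set of pairs $(B,\vartheta)$, where $B\le M$ and $\vartheta\colon B\to L$ is injective, ordered by extension. Attach to $\iota$ the element $\pi(\iota)=(\iota^{-1}L,\ \iota|_{\iota^{-1}L})$ of $\mathcal P$. If $\pi(\iota)=(B,\vartheta)$, then
\[
\iota M+L\cong(M\oplus L)/\{(x,-\vartheta x)\mid x\in B\}.
\]
By \ref{M1}, $\nu(\iota)$ depends only on the isomorphism class of this module, and hence only on $\pi(\iota)$.

Every function on a finite poset is a linear combination of the characteristic functions of its principal upper sets. Moreover, $\pi(\iota)\ge(B,\vartheta)$ if and only if $\iota|_B=\vartheta$. So $\nu$ is a linear combination of the characteristic functions of the sets $\{\iota\mid\iota|_B=\vartheta\}$ with $(B,\vartheta)\in\mathcal P$. Each such $B$ is a proper submodule, because $M$ does not embed in $L$. Lemma~\ref{lem:harmonic} now gives $\langle f_M,e_L\rangle=0$. Since $W_L$ is $G$-invariant, we conclude that
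\begin{equation}\label{eq:orth}
V_M\perp W_L\qquad\text{unless }M\hookrightarrow L.
\end{equation}

Of two nonisomorphic finite modules, at least one does not embed in the other. So the $V_M\subset W_M$ are $|\cM|$ nonzero and pairwise orthogonal $G$-modules. By \ref{S1} and Proposition~\ref{prop:orbits}, $\C^X$ is a sum of exactly $|\cM|$ irreducible modules. Hence the $V_M$ are these irreducible modules, and \eqref{eq:filtration} follows from \eqref{eq:orth}.
\end{proof}

\subsection{Krein numbers}

Let $E_\alpha$ be the orthogonal projection onto $V_{M(\alpha)}$.

\begin{proof}[Proof of Proposition~\ref{prop:main}(ii)]
Put $M=M(\alpha)$ and $M'=M(\beta)$. By \eqref{eq:product}, the space $V_MV_{M'}$ lies in the span of the functions $e_{L+L'}$ with $L\cong M$ and $L'\cong M'$. So \ref{S2} and \eqref{eq:orth} give the following implication:
\begin{equation}\label{eq:krein}
q^\gamma_{\alpha\beta}\ne0\ \Longrightarrow\ M(\gamma)\hookrightarrow L+L'\ \text{ for some }L,L'\le N\text{ with }L\cong M,\ L'\cong M'.
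\end{equation}
As $L+L'$ is a quotient of $M\oplus M'$, this proves the first assertion.

Now suppose that $M\oplus M'\in\cM$. Every submodule of $N$ isomorphic to $M\oplus M'$ is a sum $L+L'$ as above. By \eqref{eq:product} and \eqref{eq:filtration},
\[
V_{M\oplus M'}\subset W_{M\oplus M'}\subset W_MW_{M'}\subset\sum_{B\hookrightarrow M,\ B'\hookrightarrow M'}V_BV_{B'},
\]
where $B,B'\in\cM$. If $B\not\cong M$ or $B'\not\cong M'$, then $|B||B'|<|M||M'|$, and $V_BV_{B'}$ is orthogonal to $V_{M\oplus M'}$ by the first assertion. Hence $V_MV_{M'}$ is not orthogonal to $V_{M\oplus M'}$. By \ref{S2}, $q^{\alpha+\beta}_{\alpha\beta}\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main1}.

\section{Proof of Theorem~\ref{thm:main2}}
\label{sec:proof2}

In this section $I=J=C^n$ with $n\ge2$. Put $R=\End(C)$, so that $\Hom(I,J)=\Mat_n(R)$. The idea is that every relation has diameter $O(n)$, whereas the class grows at least like $n^t$ for every integer $t\le\ell(\Lambda)$.

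\begin{lem}\label{lem:diameter}
For every $\alpha\in\cD$, each connected component of the graph $(X,R_\alpha)$ has diameter at most $64|R|^2n$.
\end{lem}

\begin{proof}
Let $\varphi=(\varphi_{ij})\in\Mat_n(R)$ represent $R_\alpha$, and let $\fa$ be the two-sided ideal of $R$ generated by its entries. Then $\Mat_n(\fa)$ is a two-sided ideal of $\Mat_n(R)$. By \eqref{eq:triangle} and induction on the length of a path, if $U$ and $U'$ lie in the same component, then $\varphi_{UU'}$ is isomorphic to some $\theta\in\Mat_n(\fa)$. By Proposition~\ref{prop:orbits}, we may assume that $(U,U')=(\Gamma(0),\Gamma(\theta))$. By \eqref{eq:graph}, it suffices to write $\theta$ as a sum of at most $64|R|^2n$ matrices $u\varphi u'$ with $u,u'$ invertible. The graphs of the partial sums then form a path of the required length.

Let $e_{kl}$ denote the matrix units. Grouping the equal entries in each row, we write $\theta$ as a sum of at most $|R|n$ matrices of the form $z\sum_{l\in S}e_{kl}$ with $z\in\fa$. Each $z\in\fa$ is a sum of at most $|R|$ elements $r\varphi_{ij}r'$, because the partial sums of a shortest such expression are distinct. Also
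\[
r\varphi_{ij}r'\sum_{l\in S}e_{kl}=(re_{ki})\,\varphi\,\Bigl(r'\sum_{l\in S}e_{jl}\Bigr).
\]
So $\theta$ is a sum of at most $|R|^2n$ matrices $a\varphi b$ with $a,b\in\Mat_n(R)$.

It remains to show that every matrix in $\Mat_n(R)$ is a sum of eight invertible matrices. A strictly triangular matrix $a$ equals $(1+a)+(-1)$. Hence a matrix with zero diagonal is a sum of four invertible matrices. A diagonal matrix is a cyclic permutation matrix times a matrix with zero diagonal, so it is also a sum of four. Every matrix is the sum of a diagonal matrix and a matrix with zero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose that the scheme has an $r$-variate $P$-polynomial structure on a domain $\cD'$, with adjacency matrices $A'_\beta$ for $\beta\in\cD'$. Let $j\epsilon_i\in\cD'$. By Proposition~\ref{prop:criterion}(i) and induction, only matrices $A'_\beta$ with $\beta\le m\epsilon_i$ occur in $(A'_{\epsilon_i})^m$. So $A'_{j\epsilon_i}$ does not occur for $m<j$. By Proposition~\ref{prop:criterion}(ii) and the nonnegativity of the intersection numbers, it does occur for $m=j$. Hence the pairs in the relation of $A'_{j\epsilon_i}$ are at distance exactly $j$ in the graph of $A'_{\epsilon_i}$.

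Lemma~\ref{lem:diameter} gives $j\le64|R|^2n$. Since $\cD'$ is closed under decreasing coordinates,
\begin{equation}\label{eq:upper}
|\cM|=|\cD'|\le(64|R|^2n+1)^r.
\end{equation}

Now take any $t$ pairwise nonisomorphic indecomposable modules $Y_1,\dots,Y_t$, and let $d$ be the composition length of their direct sum. Every simple module occurs $n$ times in $\soc C^n$. So $Y_1^{m_1}\oplus\dots\oplus Y_t^{m_t}\in\cM$ whenever all $m_i\le n/d$. Thus $|\cM|\ge(n/d)^t$. Comparing this with \eqref{eq:upper}, we get $r_n\ge t$ for all sufficiently large $n$.

If $\ell(\Lambda)=\infty$, then $t$ is arbitrary and $r_n\to\infty$. Otherwise we take $t=\ell(\Lambda)$, and Theorem~\ref{thm:main1} gives the opposite inequality $r_n\le\ell(\Lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main3}}
\label{sec:proof3}

\subsection{Spherical functions}

By \ref{S3} and Proposition~\ref{prop:eigenspaces}, the spherical function of $V_M$ is $\omega_M(U,U')=f_M(U')/f_M(U)$. For $L\le M$ put
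\[
c_L=\sum_{K\le L}\mu(K,L)\,g_M(K),
\]
so that $g_M(K)=\sum_{L\le K}c_L$ for every $K\le M$. Then \eqref{eq:f} gives
\[
f_M(U')=\sum_{\iota\colon M\hookrightarrow U'}g_M(\iota^{-1}U)
=\sum_{L\le M}c_L\,|\{\iota\colon M\hookrightarrow U'\mid\iota L\le U\cap U'\}|.
\]
By \ref{M1}, every injection $L\to U'$ has exactly $\inj(M,I)/\inj(L,I)$ extensions to an injection $M\to U'$. Hence
\[
f_M(U')=\inj(M,I)\sum_{L\le M}c_L\,\frac{\inj(L,U\cap U')}{\inj(L,I)}.
\]
Dividing by \eqref{eq:fU} proves part (i).

\subsection{Recurrence relations and difference equations}

Assume that $\Lambda$ has finite representation type. In this subsection, \emph{bounded} means bounded in terms of $\Lambda$ alone.

\begin{lem}\label{lem:index}
Let $B$ be a submodule of bounded index in a module $Y$. Then the multiplicities of any indecomposable module as a direct summand of $B$ and of $Y$ differ by a bounded amount.
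\end{lem}

\begin{proof}
Write $Y$ as a direct sum of indecomposable modules, and restrict the map $Y\to Y/B$ to each summand. Suppose that two copies of an indecomposable module $Z$ give the same element of $\Hom(Z,Y/B)$. Then we may replace one of them by the antidiagonal copy $\{(-z,z)\mid z\in Z\}$, which lies in $B$.

Repeating this, we obtain $Y=Y_0\oplus Y_1$, where $Y_0\le B$ and each indecomposable $Z$ occurs at most $\hom(Z,Y/B)$ times in $Y_1$. There are only finitely many $Z$, so $|Y_1|$ is bounded. The lemma follows from $B=Y_0\oplus(B\cap Y_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}(ii)]
Suppose that $q^\beta_{\epsilon_i,\alpha}\ne0$. By \eqref{eq:krein}, there is a module $Y$ with $|Y|\le|M(\alpha)||M_i|$ that contains copies of both $M(\alpha)$ and $M(\beta)$. By the symmetry in \ref{S2}, we also have $|M(\alpha)|\le|M(\beta)||M_i|$. So both copies have index at most $|M_i|^2$ in $Y$. By Lemma~\ref{lem:index}, $\alpha-\beta$ is bounded.

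For the intersection numbers, we first describe the $\psi_j$. Let $\varphi\colon I\to J$ have kernel $K$, and let $I_1$ be a complement in $I$ of an injective hull of $K$. Then $\varphi$ is injective on $I_1$, so $J=\varphi(I_1)\oplus J_0$ for some $J_0$. The submodule $I_0=\varphi^{-1}(J_0)$ is a complement of $I_1$ containing $K$. It is therefore an injective hull of $K$. Thus $\varphi$ is the direct sum of an isomorphism $I_1\to\varphi(I_1)$, the minimal injective copresentation of $K$, and a map $0\to Z$.

Minimal injective copresentations are additive in $K$. For indecomposable $K$ the copresentation is indecomposable, and it is a zero map exactly when $K$ is injective. Consequently, each coordinate of the label of $\varphi$ is one of the following:
\begin{itemize}
\item the multiplicity in $K$ of a fixed non-injective indecomposable module;
\item the multiplicity of a fixed indecomposable injective module in $I$, minus its multiplicity in the injective hull of $K$.
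\end{itemize}
In both cases, a bounded change in the multiplicities of the summands of $K$ causes a bounded change in the label. This description also shows that there are only finitely many possible $\psi_j$.

Now suppose that $p^\beta_{\epsilon_i,\alpha}\ne0$. Choose $(U,U')\in R_\alpha$, $(U',U'')\in R_{\epsilon_i}$ and $(U,U'')\in R_\beta$. The module $U'\cap U''$ has index $|\im\psi_i|$ in both $U'$ and $U''$. So $U\cap U'\cap U''$ has bounded index in both $U\cap U'$ and $U\cap U''$. By Lemma~\ref{lem:index} and the previous paragraph, $\alpha-\beta$ is bounded.
\end{proof}

\section{Examples and higher rank Leonard pairs}
\label{sec:examples}

\subsection{Grassmann schemes and attenuated spaces}

For $\Lambda=\F_q$, $I=\F_q^m$ and $J=\F_q^{n-m}$, we obtain the usual Grassmann scheme, with $\cD=\{0,1,\dots,\min(m,n-m)\}$. Its spherical functions are the $q$-Hahn polynomials.

Next let $\Lambda$ be the path algebra of a single arrow over $\F_q$, so that modules are linear maps. The indecomposable modules are
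\[
S_1=(\F_q\to0),\qquad S_2=(0\to\F_q),\qquad T=(\F_q\xrightarrow{\ 1\ }\F_q).
\]
The modules $S_1$ and $T$ are injective, and $\soc T=S_2$, $\tp T=S_1$. Take $I=T^m$ and $J=T^{n-m}\oplus S_1^l$, with $0<m<n$ and $l>0$. Then $N$ is the quotient map $\F_q^{n+l}\to\F_q^{n+l}/W$, where $\dim W=l$. The set $X$ consists of the $m$-dimensional subspaces that meet $W$ trivially, and $\fX(I,J)$ is the scheme obtained from the attenuated space. We have
\[
\cM=\{T^i\oplus S_2^j\mid i+j\le m,\ i\le l,\ j\le n-m\}.
\]
If $T^s\oplus S_2^t$ is a subquotient of $T^i\oplus S_2^j$, then $s\le i$ and $s+t\le i+j$. Hence $(s,t)\le_{\mathrm{grlex}}(i,j)$. So Proposition~\ref{prop:main}(ii) recovers \cite[Theorem 1.2]{BKZZ2}, including its monomial order.

If copies of $S_1$ are added to $I$, then $X$ consists of the subspaces of a given dimension that meet $W$ in a given positive dimension. All three indecomposable modules then give variables; compare \cite{Zhu2026}.

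\subsection{Dynkin quivers}

Let $\Lambda$ be the path algebra over $\F_q$ of a Dynkin quiver with any orientation. By Gabriel's theorem \cite{Gabriel,BGP}, the indecomposable modules correspond to the positive roots. For large $n$, the scheme $\fX(C^n,C^n)$ is therefore $P$- and $Q$-polynomial of the following exact rank.
\[
\begin{array}{c|ccccc}
\text{type}&A_r&D_r&E_6&E_7&E_8\\ \hline
\text{rank}&r(r+1)/2&r(r-1)&36&63&120
\end{array}
\]

There are also analogues of the bilinear forms scheme. Suppose that the quiver has at least one arrow and that every vertex is a source or a sink. Fix a dimension vector $d$ with positive entries. Let $I$ contain $d_v$ copies of the indecomposable injective module of each sink $v$. Let $J$ contain $d_u$ copies of that of each source $u$.

Then $\Hom(J,I)=0$. Given $U\in X$, the projection of $N$ onto $U$ along any complement vanishes on $J$, so that complement equals $J$. Hence every $U\in X$ is a graph $\Gamma(\theta)$, and
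\[
X\cong\Hom(I,J)=\bigoplus_{u\to v}\Mat_{d_u\times d_v}(\F_q).
\]
This is the space of representations of the opposite quiver with dimension vector $d$. The relation between two points is the isomorphism class of their difference. The variables correspond to the non-simple positive roots $\zeta\le d$, and the domain is given by $\sum_\zeta\alpha_\zeta\zeta\le d$. A single arrow gives the bilinear forms scheme.

\subsection{Chain rings and Leonard pairs}

Let $\Lambda=\Z/p^k\Z$, $I=\Lambda^m$ and $J=\Lambda^{n-m}$. The indecomposable modules are the $k$ nonzero cyclic modules, and each has a simple socle and a simple top. So the scheme is $k$-variate $P$- and $Q$-polynomial on the simplex
\[
\{\alpha\in\N^k\mid\alpha_1+\dots+\alpha_k\le\min(m,n-m)\}.
\]

Simplices are the domains of the $A_M$-Leonard pairs of Iliev and Terwilliger \cite{IT2012}; see also \cite{CZ}. In such a pair, each step of a recurrence is zero or a root of type $A_M$. It is shown in \cite[Section 7]{BKZZ2} that the schemes obtained from attenuated spaces give $A_2$-Leonard pairs when their domain is a triangle. The structures obtained here need not have this form.

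For example, let $k=2$, $m=2$ and $n=4$. Let $\psi_1$ be multiplication by $p$ on $\Lambda$, and let $\psi_2$ be the identity. The matrices
\[
\begin{pmatrix}1&0\\0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&p\\p&0\end{pmatrix}
\]
both have label $(0,1)$, while their difference has label $(2,0)$. So $p^{(2,0)}_{(0,1),(0,1)}\ne0$, and the step $(2,-1)$ is not a root of type $A_2$. Adding zero rows and columns gives the same conclusion whenever $m\ge2$ and $n-m\ge2$.

What does hold for every ring of finite representation type is the pair of relations
\[
Q_{\epsilon_i}(\beta)\,Q_\alpha(\beta)=\sum_\gamma q^\gamma_{\epsilon_i,\alpha}Q_\gamma(\beta),\qquad
P_{\epsilon_i}(\alpha)\,P_\beta(\alpha)=\sum_\gamma p^\gamma_{\epsilon_i,\beta}P_\gamma(\alpha),
\]
with a bounded number of terms by Theorem~\ref{thm:main3}(ii). Any analogue of Leonard's theorem for all multivariate $P$- and $Q$-polynomial schemes must include these functions.

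\begin{Rem}\label{rem:summands}
The injectivity assumption is only a normalization. Let $N$ be any finite module over any ring, and let $I$ be a direct summand of $N$. The functor $Y\mapsto\Hom(Y,N)^\wedge$ is an equivalence from the category of direct summands of finite powers of $N$ to the category of finite injective modules over $\End(N)^{\mathrm{op}}$. So Theorem~\ref{thm:main1} applies to the set of direct summands of $N$ isomorphic to $I$, with the orbits of $\Aut N$ on pairs as relations, provided that this set has more than one element. This covers the free direct summands of a given rank in a free module over any finite ring. It also covers the direct summands of a given type in any finite abelian group.
\end{Rem}

\begin{Rem}
Two questions remain open. The first is whether $\fX(C^n,C^n)$ also needs $\ell(\Lambda)$ variables for every $Q$-polynomial structure when $n$ is large. The second is whether the dual polar schemes and the schemes of alternating and Hermitian forms have similar generalizations over finite rings with involution. The difficulty there is that orthogonal decompositions into indecomposable forms need not be unique.
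\end{Rem}

\end{document}
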